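\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sinc}{sinc}

\title[Fluctuations of open nodal lines]{Fluctuations of the number of open nodal lines of random waves on planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
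We prove a central limit theorem for the number of open nodal lines of random waves on a smooth planar domain, and find the asymptotics of its mean and variance. For energy windows of growing width, including $[0,\lambda]$, the results hold on every smooth domain. For windows of fixed width, the central limit theorem and the asymptotics of the mean hold under hypotheses weaker than the non-recurrence assumed by Toth and Wigman. In the absence of focusing, the variance for these windows is a universal term plus an explicit sum over billiard trajectories.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary $\Gamma$ of length $\ell$. Fix a real orthonormal basis of $L^2(\Omega)$ consisting of solutions of
\[
-\Delta\varphi_j=\lambda_j^2\varphi_j,\qquad \varphi_j|_\Gamma=0 .
\]
For $0<w\le\lambda$ and independent standard Gaussians $a_j$, form the random wave
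\[
\Phi_a=\sum_{\lambda_j\in[\lambda-w,\lambda]}a_j\varphi_j .
\]
Let $\I=\I(\lambda,w)$ be the number of points at which the closure of the nodal set $\{x\in\Omega:\Phi_a(x)=0\}$ meets $\Gamma$. When the nodal set is nonsingular, $\I$ is twice the number of open nodal lines. Toth and Wigman \cite{TW} proved that
\begin{equation}\label{TW}
\E\I(\lambda,\lambda)\sim\frac{\ell}{\sqrt6\,\pi}\lambda,\qquad \E\I(\lambda,1)\sim\frac{\ell}{2\pi}\lambda,
\end{equation}
provided that every boundary point is non-recurrent. They left the variance open, and expected a central limit theorem on arbitrary smooth domains to be difficult. We treat both problems. We also remove their hypothesis for the long window and weaken it for the short one.

The statements require some notation for the billiard. Let $\theta$ be arclength on $\Gamma$. A point $z=(\theta,\eta)$ with $|\eta|<1$ stands for the inward unit vector at $\theta$ with tangential component $\eta$. The billiard map $\beta$ is defined at $z$ if the resulting chord ends transversally. Write $z_n=(\theta_n,\eta_n)=\beta^nz$, and let $T_n$ be the length of the trajectory from $z$ to $z_n$, taken with the sign of $n$.

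Let $E_\theta(T)$ be the open set of $\eta$ for which there are $n_-<0<n_+$ such that $z_n$ is defined for $n_-\le n\le n_+$, $T_{n_-}<-T$, $T_{n_+}>T$, and $\theta_n\ne\theta$ for all nonzero $n$ in this range. Then $E_\theta=\bigcap_TE_\theta(T)\subset(-1,1)$ is the set of directions that never return to $\theta$. We use three conditions.
\begin{itemize}
\item[(A)] For every $\theta$ there is $M$ with $\limsup_{T\to\infty}T^M|E_\theta(T)|>0$.
\item[(B)] For almost every $\theta$, $|E_\theta|=2$.
\item[(C)] For almost every $\theta$ and every $\theta'$, the set of $\eta$ such that $\theta_n=\theta'$ for some $n\ne0$ has measure zero.
\end{itemize}
Almost every trajectory is defined for all time, by Sard's theorem and Poincar\'e recurrence. Hence (C) implies (B).

For $0\le\alpha<1$ define the probability densities
\[
p_\alpha(\eta)=\frac{8\big[(1-\eta^2)_+^{3/2}-(\alpha^2-\eta^2)_+^{3/2}\big]}{3\pi(1-\alpha^4)},\qquad p_1(\eta)=\frac2\pi(1-\eta^2)_+^{1/2}.
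\]
For $0\le\alpha\le1$ their second moments are
\[
\sigma_\alpha^2=\frac{1+\alpha^2+\alpha^4}{6(1+\alpha^2)},\qquad\text{so that }\sigma_0=\frac1{\sqrt6},\quad \sigma_1=\frac12 .
\]
For a stationary Gaussian process with spectral density $p$, let $\kappa(p)$ be the limit of $L^{-1}$ times the variance of its number of zeros in $[0,L]$; see \cite{Cu}. Finally, with $\sinc x=\sin x/x$ and $F(\eta)=(4\eta^2-1)\sqrt{1-\eta^2}$, put
\begin{equation}\label{D}
D_\Omega(w)=\frac1{\pi^3}\sum_{n\ne0}\int_\Gamma\int_{-1}^1F(\eta)F(\eta_n)\sinc^2\Big(\frac{wT_n}2\Big)\,d\eta\,d\theta .
\end{equation}
The series converges absolutely by \eqref{chords} below.

\begin{theorem}\label{main}
Let $\Omega$ be a smooth bounded domain and let $\lambda\to\infty$.

(i) If $w\to\infty$ and $1-w/\lambda\to\alpha\in[0,1]$, then, with no assumption on the billiard,
\[
\E\I=\frac{\sigma_\alpha\ell}{\pi}\lambda+o(\lambda),\qquad \Var\I=\kappa(p_\alpha)\,\ell\lambda+o(\lambda).
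\]

(ii) If $w>0$ is fixed and (A), (B) hold, then $\E\I=\dfrac{\ell}{2\pi}\lambda+o(\lambda)$.

(iii) If $w>0$ is fixed and (A), (C) hold, then
\[
\Var\I=\big(\kappa(p_1)\,\ell+D_\Omega(w)\big)\lambda+o(\lambda).
\]
\end{theorem}

Write $\widehat Y=(Y-\E Y)/\sqrt{\Var Y}$. Let $\mathcal N$ be a standard Gaussian and $d_W$ the Wasserstein distance.

\begin{theorem}\label{clt}
For every smooth bounded domain there are $w_0,c,C>0$ such that, for all large $\lambda$ and all $w_0\le w\le\lambda$,
\[
c\lambda\le\Var\I\le C\lambda,\qquad d_W(\widehat{\I},\mathcal N)\le C\lambda^{-1/35}.
\]
If (A) holds, then $w_0$ can be any positive number. This is the case for every smooth domain whose boundary has positive curvature.
\end{theorem}

\begin{remark}
In our notation the hypothesis of \cite{TW} is that $|E_\theta|=2$ for every $\theta$. (We understand it to include that almost every trajectory from each $\theta$ is defined for all time.) It implies (A) and (B), so Theorem \ref{main} contains \eqref{TW}, and Theorem \ref{clt} applies to all the domains and windows of \cite{TW}. All three conditions hold for analytic boundaries of positive curvature (Lemma \ref{convex}). Condition (A) fails for an eccentric annulus whose inner circle passes through the centre of the outer one. For such a domain we make no claim when $w<w_0$.
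\end{remark}

\begin{remark}\label{disc}
The term $D_\Omega(w)$ cannot be dropped. For the unit disc and $w\le\pi$ it equals $1/w-72/(35\pi^2)$. Thus the stationary random wave model, which predicts the mean correctly \cite{BGS}, gives the wrong variance for the short window.
\end{remark}

Central limit theorems for zeros are known for stationary processes \cite{Cu,KL} and for random trigonometric polynomials \cite{GW}. The closest general result is due to Gass \cite{Ga}. It covers non-stationary processes whose covariances converge locally to a stationary one and are dominated by a fixed square integrable function of $s-t$. This domination fails here for fixed $w$: by Section \ref{fixed}, a positive fraction of the squared $L^2$ norm of the covariance lies far from the diagonal. A linear lower bound for the variance in the stationary case is in \cite{LR}.

For random waves, fluctuations of nodal intersections with a curve have been studied on the flat torus \cite{RuW,RoW}. On closed manifolds, Canzani and Hanin \cite{CH} bounded the variance of the nodal volume under a non-focusing condition, of which (C) is a boundary analogue. A central limit theorem in shrinking balls is proved in \cite{DNPR}. Stecconi and Todino \cite{ST} recently found the order of the variance for windows of width proportional to $\lambda$, and improved the upper bound for the unit window. We know of no earlier variance asymptotics or limit law for $\I$ on a general domain.

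Our proof replaces pointwise decay of correlations by a bound on the covariance \emph{operator}, namely the quasi-orthogonality theorem of Barnett and Hassell \cite{BH}. We show that such a bound and local nondegeneracy already force linear variance and a central limit theorem (Proposition \ref{gauss1}). The operator bound also lets us discard nearly tangential rays, so that only transversal geometric optics is needed. The reflection formula of Section \ref{reflect} is a version of the known description of the boundary wave kernel \cite{HZ,HHHZ}. Its use for \eqref{D} is akin to Zelditch's expression of off-diagonal matrix elements through classical correlations \cite{Ze}.

\section{Preliminary lemmas on boundary traces}\label{prelim}

Let $v_j=\partial_\nu\varphi_j$ be the outward normal derivative and $V_a=\partial_\nu\Phi_a$. Near $\Gamma$, the function $\Phi_a$ is the distance to $\Gamma$ times a smooth function with boundary value $-V_a$. By the implicit function theorem, $\I$ is the number of zeros of $V_a$ whenever these are simple (compare \cite[Lemma 2.1]{TW}).

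Throughout, $h=1/\lambda$, $D=-i\partial_\theta$ and $\gamma(\eta)=(1-\eta^2)_+^{1/2}$. Unmarked norms are $L^2$ norms, and $\|f\|_n=\|(1+h^2D^2)^{n/2}f\|$ on $\Gamma$. None of our estimates depends on whether the window includes its endpoints.

\subsection{Operator bounds}

\begin{lemma}\label{apriori}
(i) If $|\Im k|\ge1$, $u\in C^\infty(\bar\Omega)$ and $f=u|_\Gamma$, then
\[
\|\partial_\nu u\|\le C\big(\|f'\|+|k|\|f\|+\|(\Delta+k^2)u\|\big).
\]
(ii) Let $1\le\mu\le\lambda$, and let $u$ be a normalized linear combination of the $\varphi_j$ with $|\lambda_j-\mu|\le1$. Then for all $n\ge0$ and $\delta>0$,
\[
\|h\partial_\nu u\|_n\le C_n,\qquad \|\one_{|hD|\ge1+\delta}\,h\partial_\nu u\|_n\le C_{n,\delta}h^{1/4}.
\]
\end{lemma}

\begin{proof}
(i) Put $G=(\Delta+k^2)u$ and $\mathcal E=\|\nabla u\|^2+|k|^2\|u\|^2$. Green's formula reads $\int_\Gamma\bar f\partial_\nu u=\|\nabla u\|^2-k^2\|u\|^2+\int_\Omega G\bar u$. Multiplying by $\bar k$ and taking imaginary parts gives
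\[
|\Im k|\,\mathcal E\le2|k|\|\partial_\nu u\|\|f\|+\|G\|^2 .
\]
Let $W$ be a smooth vector field equal to $\nu$ on $\Gamma$. Rellich's identity is
\[
\|\partial_\nu u\|^2-\|f'\|^2+(\Re k)^2\|f\|^2=2\Re\int_\Omega(\Delta+(\Re k)^2)u\;W\bar u+O(\mathcal E).
\]
Since $|k^2-(\Re k)^2|\le2|k||\Im k|$, the right side is at most $C(\|G\|^2+|\Im k|\mathcal E)$. The two estimates give (i).

(ii) It suffices to take $\lambda=\mu$. Part (i) with $k=\mu+i$ gives $\|h\partial_\nu u\|\le C$, which is the bound of \cite{BH}. Let $B$ be a smooth bounded function of $hD$ that vanishes for $|hD|\le1+\delta/2$ and equals $1$ for $|hD|\ge1+\delta$. In normal coordinates $(x,\theta)$ put $u_1=\chi(x)Bu$, where $\chi$ is a cutoff to a thin collar, equal to $1$ near $\Gamma$.

By elliptic regularity $u$ is bounded in all semiclassical Sobolev spaces $H^n_h(\Omega)$. The commutator of $\chi B$ with $h^2\Delta$ is $O(h)$ from $H^2_h$ to $L^2$, so $\|(h^2\Delta+1)u_1\|=O(h)$. If the collar is thin enough, then $\|h\nabla u_1\|^2\ge(1+\delta/4)\|u_1\|^2$. Since $u_1|_\Gamma=0$, pairing with $u_1$ shows that $u_1=O(h)$ in $L^2$, and hence in $H_h^2$. The trace inequality gives $\|Bh\partial_\nu u\|=O(h^{1/2})$, and also $\|h\partial_\nu u\|_{4n}=O(h^{-1/2})$. Interpolation yields the second bound, and the first follows.
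\end{proof}

Define
\[
Sx=w^{-1/2}h\sum_{\lambda_j\in[\lambda-w,\lambda]}x_jv_j,\qquad K=SS^*.
\]
Splitting the window into unit intervals and using Cauchy--Schwarz, we obtain
\begin{equation}\label{Sbound}
\|Sx\|_n\le C_n|x|,\qquad\|\one_{|hD|\ge1+\delta}Sx\|_n\le C_{n,\delta}h^{1/4}|x|,
\end{equation}
uniformly for $w$ bounded away from $0$. For a bounded, rapidly decreasing function $\rho$ put
\[
K[\rho]=h^2\sum_j\rho(\lambda_j-\lambda)\,v_j\otimes v_j,\qquad|\rho|_*=\sum_{n\in\mathbb Z}\sup_{[n,n+1]}|\rho| .
\]
Thus $K=K[\rho_w]$ with $\rho_w=w^{-1}\one_{[-w,0]}$. The eigenvalues in $[n,n+1]$ contribute an operator of norm $O((1+n)^2)$ to $\sum v_j\otimes v_j$. Therefore, for fixed $\rho$,
\begin{equation}\label{Kbound}
\limsup_{\lambda\to\infty}\|K[\rho]\|\le C|\rho|_* .
\end{equation}

\subsection{Point sources}
Fix a smooth cutoff $0\le\chi_0\le1$, equal to $1$ near $0$ and supported in an interval shorter than each component of $\Gamma$. For $g\in L^2(\R)$ put
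\[
J_\theta g(\theta')=\frac{\chi_0(\theta'-\theta)}{\sqrt{2\pi h}}\int e^{i(\theta'-\theta)\eta/h}g(\eta)\,d\eta
\]
on the component of $\theta$, and $J_\theta g=0$ elsewhere. Then $\|J_\theta g\|\le\|g\|$ and $\langle J_\theta g,J_\theta g'\rangle\to\langle g,g'\rangle$. Let $g_m=(-i\eta)^m\one_{[-1,1]}$.

\begin{lemma}\label{source}
Uniformly in $\theta$ and in $w$ bounded away from $0$,
\[
S^*\big(\sqrt{2\pi h}\,(h\partial_\theta)^m\delta_\theta-J_\theta g_m\big)\to0 .
\]
\end{lemma}

\begin{proof}
Let $0\le\chi\le1$ be smooth, equal to $1$ for $|\eta|\le1+\delta$ and to $0$ for $|\eta|\ge1+2\delta$. The distribution $f=\sqrt{2\pi h}(h\partial_\theta)^m\delta_\theta$ is bounded in $\|\cdot\|_{-m-1}$. So $S^*(1-\chi(hD))f=O(h^{1/4})$ by \eqref{Sbound} and duality. Poisson summation gives $\chi(hD)f=J_\theta((-i\eta)^m\chi)+O(h^\infty)$. Finally, $\|(-i\eta)^m\chi-g_m\|=O(\sqrt\delta)$, and $\delta$ is arbitrary.
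\end{proof}

\section{Limit theorems for the number of zeros}

\subsection{Some notation}
Let $\T$ be a disjoint union of circles, with arclength $s$ and total length $L$. Let $b:\T\to\R^N$ be smooth, let $a$ be a standard Gaussian vector, and put $X(s)=\langle a,b(s)\rangle$. Write $r(s,t)=\E X(s)X(t)$ and $r_{mn}=\partial_s^m\partial_t^nr$. We assume that each circle has length at least $c_0L$, and that the following hold.
\begin{itemize}
\item[(G1)] $\int_\T\langle x,b^{(m)}(s)\rangle^2ds\le C_m|x|^2$ for all $x\in\R^N$ and $m\ge0$.
\item[(G2)] The covariance matrix $\Sigma(s)$ of $(X,X',X'')(s)$ satisfies $\Sigma(s)\ge c_0\,\mathrm{Id}$ for all $s$.
\end{itemize}
Constants may depend on $c_0$ and the $C_m$, but not on $L$ or $N$. By (G1) and Sobolev's inequality each $|b^{(m)}|$ is bounded. Hence
\begin{equation}\label{rbound}
\sup_t|r_{mn}(s,t)|+\int_\T r_{mn}(s,t)^2dt\le C_{mn}.
\end{equation}
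By (G2) the zeros of $X$ are almost surely simple, and their number $Z$ satisfies the Kac--Rice formula \cite{AW}
\begin{equation}\label{KR}
\E Z=\frac1\pi\int_\T\frac{\sqrt{r_{00}r_{11}-r_{01}^2}}{r_{00}}(s,s)\,ds .
\end{equation}

\subsection{Two propositions}
The following results are proved in the appendix.

\begin{proposition}\label{gauss1}
For large $L$ we have $cL\le\Var Z\le CL$ and $d_W(\widehat Z,\mathcal N)\le CL^{-1/35}$.
\end{proposition}

Let $p$ be a bounded, even probability density with compact support. Put $r_p(t)=\int e^{it\eta}p(\eta)d\eta$ and $\sigma^2=\int\eta^2p$. With a fixed cutoff $\chi$ of small support, equal to $1$ near $0$, define
\[
\cR(s,t)=r(s,t)-\chi\big((t-s)/L\big)\,r_p(t-s),\qquad\cR_{mn}=\partial_s^m\partial_t^n\cR .
\]
The subtracted term is zero if $s,t$ lie on different circles. Note that $\cR$ also satisfies \eqref{rbound}. Convergence in measure refers to $ds/L$.

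\begin{proposition}\label{gauss2}
Consider a sequence of processes as above, with the same constants and $L\to\infty$.

(i) If $\cR_{mn}(s,s)\to0$ in measure for $m,n\le1$, then $\E Z=\sigma L/\pi+o(L)$.

(ii) If $\sup_t|\cR_{mn}(s,t)|\to0$ in measure for $m,n\le2$, then
\[
\Var Z=\kappa(p)L+\frac{\sigma^2}{2\pi^2}\sum_{m,n=0}^1(-\sigma^{-2})^{m+n}\iint\cR_{mn}^2\,ds\,dt+o(L).
\]
\end{proposition}

\subsection{The rescaled boundary trace}
We apply these results with $\T=\lambda\Gamma$, $L=\lambda\ell$, $\chi=\chi_0(\ell\,\cdot)$ and
\[
X(s)=\sqrt{2\pi h}\,(Sa)(hs),
\]
which is a constant multiple of $V_a(hs)$. Condition (G1) is \eqref{Sbound}. Lemma \ref{source} gives, uniformly in $s$,
\begin{equation}\label{dictionary}
b^{(m)}(s)=S^*J_{hs}g_m+o(1),\qquad r_{m0}(s,t)=\sqrt{2\pi h}\,\big(KJ_{hs}g_m+o(1)\big)(ht),
\end{equation}
where the last $o(1)$ is in $L^2(\Gamma)$. Also,
\begin{equation}\label{direct}
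\sqrt{2\pi h}\;\tfrac2\pi J_{hs}(\gamma g_m)(ht)=\chi_0(h(t-s))\,\partial_s^m\big[r_{p_1}(t-s)\big].
\end{equation}
So our task is to compare $KJ_\theta g_m$ with $\frac2\pi J_\theta(\gamma g_m)$.

\section{A reflection formula for the covariance}\label{reflect}

We use semiclassical calculus on $\Gamma$ \cite{Zw}. A bounded family $f=f_h$ in $L^2(\Gamma)$ is \emph{localized} in a compact set $\Xi\subset T^*\Gamma$ if $f-\Op(\chi)f=O(h^\infty)$ in $C^\infty$ whenever $\chi\in C_c^\infty$ equals $1$ near $\Xi$. For a symbol $\mathsf a$ that is smooth near $\Xi$, we then write $[\mathsf a]f=\Op(\chi\mathsf a)f$. We write $f\approx f'$ if $\|f-f'\|_1\to0$.

Let $\Lambda(k)$ be the Dirichlet-to-Neumann map of $\Delta+k^2$. By Lemma \ref{apriori}(i),
\begin{equation}\label{DN}
\|h\Lambda(\lambda+\zeta)f\|\le C(1+h|\zeta|)\|f\|_1\qquad(|\Im\zeta|\ge1).
\end{equation}

\subsection{One chord}

\begin{lemma}\label{chord}
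Suppose that $\beta$ is defined at $z$. There are operators $U=U_h$ with the following properties for every $f$ localized in a sufficiently small neighbourhood $\Xi$ of $z$. The family $Uf$ is localized in $\beta(\Xi)$, and
\begin{equation}\label{egorov}
\|Uf\|-\|f\|\to0,\qquad[\mathsf a]Uf\approx U[\mathsf a\circ\beta]f .
\end{equation}
Moreover, fix $\zeta$ with $\Im\zeta\ge1$, and put $M=ih\Lambda(\lambda+\zeta)[\gamma^{-1/2}]$ and $f_1=U[e^{i\zeta T_1}]f$. Then, in $L^2$,
\begin{equation}\label{step}
Mf=[\gamma^{1/2}](f+f_1)+Mf_1+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega(\psi)=(\cos\psi,\sin\psi)$, and let $(\psi,\xi)\in T^*\R$ label the line $x\cdot\omega'(\psi)=-\xi$, oriented by $\omega(\psi)$. For $G$ localized near the line of the chord, put
\[
u_\zeta(x)=(2\pi h)^{-1/2}\int e^{i(\lambda+\zeta)x\cdot\omega(\psi)}G(\psi)\,d\psi .
\]
This solves $(\Delta+(\lambda+\zeta)^2)u_\zeta=0$. By nonstationary phase it is $O(h^\infty)$ away from the lines on which $G$ is localized.

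Let $\Gamma_0,\Gamma_1$ be short arcs around the initial and final points of the chord, parametrized by $q(\theta)$. The map $G\mapsto u_0|_{\Gamma_j}$ is an oscillatory integral operator with phase $q(\theta)\cdot\omega(\psi)$. The mixed derivative of the phase has modulus $\gamma\neq0$. Hence $W_jG=[\gamma^{1/2}](u_0|_{\Gamma_j})$ is a Fourier integral operator, microlocally unitary up to $O(h)$. It quantizes the map sending a line to $(\theta,q'(\theta)\cdot\omega)$, where $q(\theta)$ is the point at which the line crosses $\Gamma_j$. So $U=-W_1W_0^*$ quantizes $\beta$, and \eqref{egorov} follows from Egorov's theorem.

Let $l_j$ be the value of $q\cdot\omega$ at this crossing, regarded as a function of the line. Then $l_1-l_0=T_1$. The factor $e^{i\zeta x\cdot\omega}$ is a smooth amplitude, and $\nu\cdot\omega$ equals $-\gamma$ on $\Gamma_0$ and $\gamma$ on $\Gamma_1$. Choosing $G=[e^{-i\zeta l_0}]W_0^*f$, the symbol calculus gives
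\[
\begin{aligned}
u_\zeta&\approx[\gamma^{-1/2}]f,& ih\partial_\nu u_\zeta&\approx[\gamma^{1/2}]f&&\text{on }\Gamma_0,\\
u_\zeta&\approx-[\gamma^{-1/2}]f_1,& ih\partial_\nu u_\zeta&\approx[\gamma^{1/2}]f_1&&\text{on }\Gamma_1 .
\end{aligned}
\]
Multiply $u_\zeta$ by a cutoff in $C^\infty(\bar\Omega)$ that equals $1$ near the chord and is supported in a thin neighbourhood of it. By transversality, the support of its gradient in $\bar\Omega$ misses all the relevant lines if $\Xi$ is small. The product therefore solves the equation in $\Omega$ up to $O(h^\infty)$. Lemma \ref{apriori}(i) now gives $M(f-f_1)=[\gamma^{1/2}](f+f_1)+o(1)$.
\end{proof}

\subsection{Smoothed windows}
Our convention is $\hat\rho(t)=\int\rho(\tau)e^{i\tau t}d\tau$.

\begin{proposition}\label{formula}
Let $\hat\rho\in C_c^\infty(-T,T)$. Suppose that $z_n$ is defined for $n_-\le n\le n_+$, with $T_{n_-}<-T$ and $T_{n_+}>T$. For $f$ localized sufficiently near $z$,
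\[
K[\rho]f=\frac2\pi\sum_{n_-<n<n_+}[\gamma^{1/2}]\,U_n\,[\hat\rho(T_n)\gamma^{1/2}]f+o(1)\quad\text{in }L^2,
\]
where $U_0=\mathrm{Id}$ and $U_n$ satisfies \eqref{egorov} with $\beta^n$ in place of $\beta$.
\end{proposition}

\begin{proof}
If $(\Delta+k^2)u_k=0$ and $u_k|_\Gamma=f$, then Green's formula gives $\langle u_k,\varphi_j\rangle=\langle f,v_j\rangle/(k^2-\lambda_j^2)$. Expanding $u_k-u_i\in H^2\cap H^1_0$ in eigenfunctions, we get
\[
\Lambda(k)-\Lambda(i)=\sum_j\Big(\frac1{k^2-\lambda_j^2}+\frac1{1+\lambda_j^2}\Big)v_j\otimes v_j .
\]
Summed in unit blocks, the series converges in norm, with polynomial bounds for $|\Im k|\ge1$. The function $\rho$ is entire, and $|\rho(\zeta)|\le C_n(1+|\zeta|)^{-n}e^{T|\Im\zeta|}$ for all $n$. Taking residues term by term gives, for $y\ge1$,
\begin{align*}
\frac1\pi\Big(\int_{\R+iy}-\int_{\R-iy}\Big)\rho(\zeta)\,ih\Lambda(\lambda+\zeta)f\,d\zeta
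&=\sum_j\frac{\rho(\lambda_j-\lambda)-\rho(-\lambda_j-\lambda)}{\lambda\lambda_j}\langle f,v_j\rangle v_j\\
&=K[\rho]f+O(h).
\end{align*}

On the upper line, iterate \eqref{step} $n_+$ times, starting from $[\gamma^{1/2}]f$. Let $U_n$ be the product of the first $n$ operators $U$. We obtain
\[
ih\Lambda(\lambda+\zeta)f=[\gamma]f+2\sum_{0<n<n_+}[\gamma^{1/2}]U_n[e^{i\zeta T_n}\gamma^{1/2}]f+e_\zeta,
\]
where $e_\zeta=([\gamma^{1/2}]+M)U_{n_+}[e^{i\zeta T_{n_+}}\gamma^{1/2}]f+o(1)$. Near $z$ we have $T_{n_+}\ge T'$ for some $T'>T$. By \eqref{DN}, $\limsup_{h\to0}\|e_\zeta\|\le Ce^{-yT'}$ with $C$ independent of $\zeta$.

For fixed $y$, every term in this expansion grows at most polynomially in $\Re\zeta$, uniformly in $h$. By Fatou's lemma, the integral of $\rho(\zeta)e_\zeta$ has norm at most $Ce^{-y(T'-T)}+o(1)$. The other terms are integrated using $\int_{\R+iy}\rho(\zeta)e^{i\zeta t}d\zeta=\hat\rho(t)$, and the result does not depend on $y$.

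On the lower line use $\Lambda(\bar k)f=\overline{\Lambda(k)\bar f}$. Conjugation changes $\eta$ to $-\eta$, which reverses trajectories. So $-ih\Lambda(\lambda+\zeta)f$ has the same expansion, with the sum over $n_-<n<0$. Add the two contributions and let $y\to\infty$.
\end{proof}

Let $r_0>0$ be such that $\Omega$ has an interior tangent disc of radius $r_0$ at each boundary point. A chord starting or ending at $z$ has length at least $2r_0\gamma(\eta)$. Consequently, along any trajectory and for any function $\phi$,
\begin{equation}\label{chords}
\sum_n\gamma(\eta_n)|\phi(T_n)|\le C|\phi|_* .
\end{equation}

We say that a bounded family $R$ in $L^2(\Gamma)$ \emph{has measure} $\fm$ if $\langle\Op(\mathsf a)R,R\rangle\to\int\mathsf a\,d\fm$ for all $\mathsf a\in C_c^\infty(T^*\Gamma)$, and $\|R\|^2\to\fm(T^*\Gamma)$. For $\theta\in\Gamma$ define $\fm[\theta,\rho,g]$ by
\begin{equation}\label{measure}
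\int\mathsf a\,d\fm=\frac4{\pi^2}\sum_{n\ne0}\int\mathsf a(z_n)\,\gamma(\eta)\gamma(\eta_n)|\hat\rho(T_n)|^2|g(\eta)|^2d\eta,\qquad z=(\theta,\eta).
\end{equation}
Undefined terms are omitted.

\begin{corollary}\label{lagr}
Let $\hat\rho\in C_c^\infty(-T,T)$, let $\theta(h)\to\theta$, and write $J=J_{\theta(h)}$. If $g\in L^2$ vanishes almost everywhere outside $E_\theta(2T)$, then
\[
K[\rho]Jg=\tfrac2\pi\hat\rho(0)J(\gamma g)+R,
\]
where $R$ has measure $\fm[\theta,\rho,g]$. Moreover, $\langle R,Jg'\rangle\to0$ for every $g'\in L^2$.
\end{corollary}

\begin{proof}
By \eqref{Kbound} and \eqref{chords}, the assertion is stable under $L^2$ approximation of $g$. So we may assume that $g$ is a finite sum of smooth functions $g^k$ with small, disjoint, compact supports in $E_\theta(2T)$. The family $Jg^k$ is localized in $\{\theta\}\times\supp g^k$, and $[\mathsf a]Jg^k\approx J(\mathsf a(\theta,\cdot)g^k)$. Apply Proposition \ref{formula} to each $Jg^k$. The terms with $n=0$ add up to $\frac2\pi\hat\rho(0)J(\gamma g)+o(1)$.

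Up to $o(1)$, the term indexed by $(n,k)$ is localized in
\[
\beta^n\big(\{\theta\}\times\supp(\hat\rho(T_n)g^k)\big).
\]
These compact sets are pairwise disjoint. For equal $n$ this is the injectivity of $\beta$. For $n\ne n'$, a common point would give a return to $\theta$ in time less than $2T$. The terms are therefore asymptotically orthogonal, so their measures add, and \eqref{egorov} gives \eqref{measure}. The last assertion holds because $Jg'$ concentrates at $\theta$, while $\fm$ gives no mass to the fibre over $\theta$.
\end{proof}

From now on fix a real Schwartz function $\phi$ with $\hat\phi\in C_c^\infty(-1,1)$ and $\hat\phi=1$ near $0$. Put $\phi_T=T\phi(T\,\cdot)$.

\section{Asymptotics for growing windows}

No assumption on the billiard is made in this section.

\begin{lemma}\label{wide}
For $m\le2$,
\[
\lim_{w\to\infty}\ \limsup_{\lambda\to\infty}\ \sup_\theta\big\|KJ_\theta g_m-\tfrac2\pi J_\theta(\gamma g_m)\big\|=0 .
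\]
\end{lemma}

\begin{proof}
By compactness it suffices to consider sequences $\theta(h)\to\theta$. Let $\delta>0$, $T=r_0\delta/2$ and $g=g_m\one_{\gamma>\delta}$. Apply Sard's theorem to the direction in which a point of $\Gamma$ is seen from $\theta$. It shows that for almost every $\eta$ both chords at $(\theta,\eta)$ end transversally. If $\gamma(\eta)>\delta$, they are longer than $2T$. Thus Corollary \ref{lagr} applies to $g$ and $\rho=\rho_w*\phi_T$, with $\hat\rho(0)=1$ and $\fm=0$. Since $|\rho-\rho_w|_*\le C_T/w$ and $\|g-g_m\|\le C\delta$, \eqref{Kbound} bounds the upper limit in $\lambda$ by $C_T/w+C\delta$.
\end{proof}

\begin{corollary}\label{nondeg}
Condition (G2) holds for some fixed width $w_0$ and all large $\lambda$. Whenever it holds for a fixed width $w_0$ and all large $\lambda$, it holds uniformly for $w_0\le w\le\lambda$.
\end{corollary}

\begin{proof}
By \eqref{dictionary} and Lemma \ref{wide}, if $w_0$ is large then $\Sigma(s)$ is eventually uniformly close to the positive definite matrix $(\frac2\pi\int\gamma g_m\bar g_n)_{m,n\le2}$. For the second assertion, $[\lambda-w,\lambda]$ contains at least $cw/w_0$ disjoint windows $[\mu-w_0,\mu]$ with $\mu\ge\lambda/2$. Each adds at least $cw_0\lambda^3\,\mathrm{Id}$ to the covariance matrix of $(V_a,hV_a',h^2V_a'')$. Since $X^2=2\pi V_a^2/(w\lambda^3)$, (G2) follows.
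\end{proof}

\begin{proposition}\label{widekernel}
Let $w\to\infty$ and $1-w/\lambda\to\alpha$. Multiply $X$ by $c_\alpha^{-1/2}$, where $c_\alpha=(1+\alpha)(1+\alpha^2)/4$, and take $p=p_\alpha$. Then for $m,n\le2$, $\cR_{mn}(s,\cdot)\to0$ in $L^2$ and in $L^\infty$, uniformly in $s$.
\end{proposition}

\begin{proof}
Write $r^{\lambda,w}$ for the covariance before multiplication. Fix a large $w_1$ and split the window into intervals $(\mu-w_1,\mu]$. Discard the leftover piece and the intervals with $\mu\le\sqrt\lambda$. By Lemma \ref{apriori}(ii), each unit interval contributes $O(1/w)$ to $\|r_{m0}(s,\cdot)\|$. So the discarded part contributes $o(1)$. The rest of $r^{\lambda,w}(s,t)$ is
\[
\frac{w_1}w\sum_\mu u^3\,r^{\mu,w_1}(us,ut),\qquad u=\mu/\lambda .
\]
By Lemma \ref{wide}, \eqref{dictionary} and \eqref{direct}, we may replace $r^{\mu,w_1}(us,ut)$ by $\chi_0(h(t-s))r_{p_1}(u(t-s))$. The total error in $L^2(dt)$, with up to two derivatives in $s$, is as small as we please when $w_1$ is large.

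The function $u^3r_{p_1}(u\,\cdot)$ has spectral density $\frac2\pi u(u^2-\eta^2)_+^{1/2}$. The averages of these densities converge boundedly to their mean over $u\in[\alpha,1]$, which is $c_\alpha p_\alpha$. By Plancherel's theorem, $\cR_{m0}(s,\cdot)\to0$ in $L^2$. The other assertions follow by interpolation with \eqref{rbound}.
\end{proof}

\section{Asymptotics for fixed windows}\label{fixed}

In this section $w>0$ is fixed and $p=p_1$.

\subsection{Nondegeneracy}

\begin{lemma}\label{nondegA}
If (A) holds, then (G2) holds for all large $\lambda$.
\end{lemma}

\begin{proof}
Otherwise, by compactness and \eqref{dictionary}, there are a sequence $\theta(h)\to\theta$ and a nonzero $g=\sum_{m\le2}c_mg_m$ with $S^*Jg\to0$, where $J=J_{\theta(h)}$. Choose a real $\rho\in C_c^\infty(-w,0)$ with $\int\rho=1$. Then $K[\rho]Jg\to0$. Put $E=E_\theta(2T)$. Corollary \ref{lagr} gives
\[
\big\langle K[\rho*\phi_T]J(g\one_E),Jg\big\rangle\to\frac2\pi\int_E\gamma|g|^2 .
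\]
With $\rho$ in place of $\rho*\phi_T$ the limit is $0$, by self-adjointness. Since $|\rho-\rho*\phi_T|_*=O(T^{-\infty})$, we conclude from \eqref{Kbound} that $\int_E\gamma|g|^2=O(T^{-\infty})$.

On the other hand, $g$ is a nonzero polynomial of degree at most $2$ on $[-1,1]$. At least half of $E$ lies at distance at least $c|E|$ from its roots and from $\pm1$. Hence $\int_E\gamma|g|^2\ge c|E|^6$, which contradicts (A).
\end{proof}

\subsection{The sharp cutoff}

\begin{lemma}\label{sharp}
If $|E_\theta|=2$, then $KJ_\theta g_m-\frac2\pi J_\theta(\gamma g_m)$ has measure $\fm[\theta,\rho_w,g_m]$.
\end{lemma}

\begin{proof}
Every bounded, rapidly decreasing function has a Schwartz majorant with compactly supported Fourier transform. To construct one, sum the integer translates of a nonnegative function of this kind that exceeds $1$ on $[0,1]$, with rapidly decreasing weights. Hence there is such a function $\Theta$ for which
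\[
|\rho_w-\rho_w*\phi_T|(\tau)\le\rho^\sharp(\tau):=\Theta(T\tau)+\Theta(T(\tau+w)).
\]
For $T\ge1$ we have $|\rho^\sharp|_*\le C$ and $\int\rho^\sharp\le C/T$. Put $f=J_\theta g_m$. By Cauchy--Schwarz,
\[
\|(K-K[\rho_w*\phi_T])f\|^2\le\|K[\rho^\sharp]\|\,\langle K[\rho^\sharp]f,f\rangle .
\]
By \eqref{Kbound} and Corollary \ref{lagr}, the upper limit of the right side is $O(1/T)$.

Now apply Corollary \ref{lagr} to $\rho_w*\phi_T$ and let $T\to\infty$. We have $|\hat\rho_w(t)|=|\sinc(wt/2)|$. So by \eqref{chords} and dominated convergence, the measures converge in total variation to $\fm[\theta,\rho_w,g_m]$.
\end{proof}

\subsection{Computation of $\cR_{mn}$}

\begin{proposition}\label{fixedkernel}
Let $|E_\theta|=2$, $s=\lambda\theta$ and $m,n\le2$. Then $\cR_{mn}(s,s)\to0$, and
\[
\int_\T\cR_{mn}(s,t)^2dt\to\frac8\pi\sum_{k\ne0}\int_{-1}^1\eta^{2m}\eta_k^{2n}\,\gamma(\eta)\gamma(\eta_k)\sinc^2\Big(\frac{wT_k}2\Big)d\eta .
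\]
If $\theta$ also has the property in (C), then $\sup_t|\cR_{mn}(s,t)|\to0$.
\end{proposition}

\begin{proof}
Write $\cR_{m0}(s,t)=\sqrt{2\pi h}\,R(ht)$. By \eqref{dictionary}, \eqref{direct} and Lemma \ref{sharp}, $R$ has measure $\fm=\fm[\theta,\rho_w,g_m]$. By \eqref{rbound} it is bounded in every norm $\|\cdot\|_k$. Therefore
\[
\int\cR_{mn}^2\,dt=2\pi\|(hD)^nR\|^2\to2\pi\int\eta^{2n}d\fm,
\]
which is the stated limit.

Suppose that $ht\to\theta'$ and that $\fm$ gives no mass to the fibre over $\theta'$. Then $\cR_{m0}(s,\cdot)\to0$ in $L^2(t-1,t+1)$. By interpolation with \eqref{rbound}, $\cR_{mn}(s,t)\to0$. This applies to $\theta'=\theta$ because $|E_\theta|=2$. Under (C) it applies to every $\theta'$, and compactness gives uniformity in $t$.
\end{proof}

\section{Concluding the proofs of Theorems \ref{main} and \ref{clt}}

\begin{lemma}\label{convex}
If $\Gamma$ has positive curvature, then (A) holds. If $\Gamma$ is also analytic, then (C) holds.
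\end{lemma}

\begin{proof}
Near $\eta=1$ use Lazutkin's coordinates \cite{La}. Here $x\in\R/\mathbb Z$ depends only on $\theta$, $y\asymp\sqrt{1-\eta}$, and
\[
\beta(x,y)=(x+y+y^3f_1,\ y+y^4f_2)
\]
with $f_1,f_2$ smooth. Chords have length comparable to $y$. Let $T\ge1$ and $y_0\le c/T$ with $c$ small. For $n\le CT/y_0$ we have $y_n\asymp y_0$, so this many steps suffice to exceed time $T$. The derivatives $x_n',y_n'$ with respect to $y_0$ satisfy
\[
x'_{n+1}=x_n'+y_n'+O(y_0^3|x_n'|+y_0^2|y_n'|),\qquad y'_{n+1}=y_n'+O(y_0^4|x_n'|+y_0^3|y_n'|).
\]
Since $n^2y_0^4+ny_0^3=O(c^2)$, induction gives $|y_n'-1|\le1/4$ and $|x_n'-n|\le n/2$. In particular $x_n'>0$ for $n\ge1$, so only countably many such $y_0$ give a return in this range of $n$. The same holds for backward trajectories. Hence $|E_\theta(T)|\ge c'T^{-2}$.

In the analytic case, for $n\ne0$ the lift of $\theta_n(\theta,\cdot)$ is analytic on $(-1,1)$. It is not constant, because its limits at the endpoints differ by $|n|\ell$. Its level sets modulo $\ell$ are therefore countable.
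\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
Condition (G1) holds by \eqref{Sbound}. Condition (G2) holds by Corollary \ref{nondeg} and, under (A), by Lemma \ref{nondegA}. Hence $\I=Z$ almost surely, and Proposition \ref{gauss1} applies. The last assertion is Lemma \ref{convex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Again $\I=Z$ almost surely. Part (i) follows from Propositions \ref{gauss2} and \ref{widekernel}. Part (ii) follows from Propositions \ref{gauss2}(i) and \ref{fixedkernel}.

For (iii), apply Proposition \ref{gauss2}(ii) with $\sigma^2=1/4$. Integrate the limit in Proposition \ref{fixedkernel} against $ds=\lambda\,d\theta$, which \eqref{rbound} permits. Since
\[
\sum_{m,n=0}^1(-4)^{m+n}\eta^{2m}\eta_k^{2n}=(4\eta^2-1)(4\eta_k^2-1),\qquad\frac{\sigma^2}{2\pi^2}\cdot\frac8\pi=\frac1{\pi^3},
\]
the additional term is $D_\Omega(w)\lambda+o(\lambda)$.
\end{proof}

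To verify Remark \ref{disc}, put $\eta=\cos\vartheta$. Then $F=\sin3\vartheta$, and in the unit disc $\eta_n=\eta$ and $T_n=2n\sin\vartheta$. Since $\sum_{n\in\mathbb Z}\sinc^2(nx)=\pi/x$ for $0<x\le\pi$,
\[
D_\Omega(w)=\frac2{\pi^2}\int_0^\pi\sin^23\vartheta\,\Big(\frac\pi w-\sin\vartheta\Big)d\vartheta=\frac1w-\frac{72}{35\pi^2}.
\]

\appendix
\section{Proof of the limit theorems}

\subsection{Two lemmas}
Let $\xi(s)=\Sigma(s)^{-1/2}(X,X',X'')(s)$, a standard Gaussian vector in $\R^3$. Our first lemma plays the role that Arcones' inequality \cite{Ar} has for stationary processes.

\begin{lemma}\label{bessel}
For square integrable $Y$ and functions $G_s$ depending measurably on $s$,
\[
\int\Var\E[Y|\xi(s)]\,ds\le C\Var Y,\qquad\Var\int G_s(\xi(s))\,ds\le C\int\Var G_s(\xi(s))\,ds .
\]
\end{lemma}

\begin{proof}
Let $\Pi_s$ be the orthogonal projection onto the span of $b(s),b'(s),b''(s)$. By (G1) and (G2), $\int\Pi_s\,ds\le C\,\mathrm{Id}$. Identify the $n$th Wiener chaos, $n\ge1$, with symmetric $n$-tensors. Conditioning on $\xi(s)$ acts there as $\Pi_s^{\otimes n}\le\Pi_s\otimes\mathrm{Id}$. Integrating in $s$ and summing over $n$ gives the first bound. For the second, take $Y=\int G_s(\xi(s))ds$. Then $\Var Y=\int\Cov(\E[Y|\xi(s)],G_s(\xi(s)))ds$, and we apply Cauchy--Schwarz and the first bound.
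\end{proof}

Exact integral formulas for the number of zeros were given by Angst and Poly \cite{AP}. We need one with a square integrable density. Fix an even function $\psi\ge0$ in $C_c^\infty(-1,1)$ with integral $1$, and put
\[
f(x,y,z)=\frac{y^2-2xz}{|y|^3}\,\psi\Big(\frac x{y^2}\Big)\quad(y\ne0),\qquad f(x,0,z)=0 .
\]

\begin{lemma}\label{kac}
If the zeros of $X$ are simple, then $Z=\int_\T f(X,X',X'')\,ds$.
\end{lemma}

\begin{proof}
The integrand vanishes near the zeros of $X'$. On a component of $\{X'\ne0\}$ it equals $\operatorname{sgn}(X')\psi(Y)Y'$, where $Y=X/X'^2$. At each end of the component, $Y$ tends to infinity with the sign of $X$. So the integral over the component is $1$ if $X$ vanishes there, and $0$ otherwise.
\end{proof}

For each $y$ we have $\int f^2dx\le C(1+z^2)$. The density of $(X,X',X'')$ is at most $Ce^{-c(x^2+y^2+z^2)}$, so $\E f(X,X',X'')^2\le C$. The two lemmas give $\Var Z\le CL$.

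\subsection{The lower bound for the variance}
By Lemma \ref{bessel}, it suffices to show that $\Var\E[Z|\xi(s_0)]\ge c$ for every $s_0$ when $L$ is large.

Parametrize the spherical curve $e=b/|b|$ by its arclength $u$, with $u=0$ at $s_0$, and denote $d/du$ by a dot. By (G1) and (G2), $du\asymp ds$, the curve $e$ satisfies (G1), and $|\ddot e+e|\asymp1$. Note that $\ddot e+e$ is orthogonal to $e$ and $\dot e$. Put
\[
x=e(0),\qquad\varrho=\langle e,x\rangle,\qquad P=1-\varrho^2,\qquad Q=1-\varrho^2-\dot\varrho^2 .
\]
Then $Q$ is the squared distance from $x$ to the span of $e$ and $\dot e$. This and Taylor's formula give
\begin{equation}\label{PQ}
0\le Q\le P,\qquad|\ddot\varrho+\varrho|\le C\sqrt Q,\qquad P\le u^2\text{ and }Q\ge cu^4\text{ for }|u|\le c .
\end{equation}

For $0<\delta<1$, let $\E_\delta$ be the expectation when $a$ has covariance $\mathrm{Id}-x\otimes x/(1+\delta^2)$. By \eqref{KR},
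\begin{equation}\label{tilt}
\pi(\E_\delta Z-\E Z)=\int\Big(\sqrt{1+\delta^2}\,\frac{\sqrt{\delta^2+Q}}{\delta^2+P}-1\Big)du .
\end{equation}
The density of the new law with respect to the old one is a function of $X(s_0)$, bounded by $2/\delta$. Hence \eqref{tilt} is at most $C\delta^{-1}(\Var\E[Z|\xi(s_0)])^{1/2}$ in absolute value. If our claim fails, there is a sequence of processes and points, with $L\to\infty$, along which \eqref{tilt} tends to $0$ for every $\delta$.

Let $\mathcal J$ be the closed $1$-neighbourhood of $\{\varrho^2+\dot\varrho^2\ge1/2\}$. We have $\int(\varrho^2+\dot\varrho^2)du\le C$, and all derivatives of $\varrho$ are bounded. So $\mathcal J$ consists of boundedly many intervals of bounded length. Outside $\mathcal J$, the $\delta$-derivative of the integrand in \eqref{tilt} is $O(\varrho^2+\dot\varrho^2)$. That part of the integral is therefore uniformly Lipschitz in $\delta$.

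Pass to a subsequence along which the intervals converge after translation, and $\varrho$ converges smoothly on each of them. We keep the same notation for the limits, which still satisfy \eqref{PQ}. Since \eqref{tilt} tends to $0$, the function
\[
\delta\mapsto\int_{\mathcal J}\frac{\sqrt{\delta^2+Q}}{\delta^2+P}\,du
\]
is Lipschitz on $(0,1)$.

The zeros of $P$ lie in the interior of $\mathcal J$, and $\ddot P=2$ at each of them by \eqref{PQ}. By the Morse lemma, $\int_{\mathcal J}\delta(\delta^2+P)^{-1}du$ is a finite sum of Poisson integrals of $C_c^\infty$ functions, plus a smooth function of $\delta$. It is thus Lipschitz too, and so is
\[
H(\delta)=\int_{\mathcal J}\frac{\sqrt{\delta^2+Q}-\delta}{\delta^2+P}\,du .
\]
The integrand of $H$ is nonincreasing in $\delta$ at every point. For $\sqrt\delta\le u\le2\sqrt\delta$ and $\delta$ small, \eqref{PQ} gives $Q\ge c\delta^2$ and $\delta^2+P\le5\delta$. On this interval the numerator drops by at least $c\delta$ when $\delta$ is doubled. Hence $H(\delta)-H(2\delta)\ge c\sqrt\delta$, which contradicts the Lipschitz property.

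\subsection{Normal approximation}
We use the second order Poincar\'e inequality \cite{Ch}, in the form of \cite[Theorem 1.1]{NPR}. For a smooth, nonconstant function $Y$ of a standard Gaussian vector it implies
\[
d_W(\widehat Y,\mathcal N)\le C\,\frac{\sup|\nabla Y|\,\sup\|\nabla^2Y\|_{\rm op}}{\Var Y}.
\]
Let $\chi$ be a smooth cutoff equal to $1$ near $0$, and set
\[
\epsilon=L^{-1/17},\qquad f_\epsilon=f\cdot\big(1-\chi(y/\epsilon)\big)\chi(z/\log L),\qquad Y=\int f_\epsilon(X,X',X'')\,ds .
\]
Then $\E(f-f_\epsilon)^2(X,X',X'')\le C\epsilon$. So $\Var(Z-Y)\le C\epsilon L$ by Lemma \ref{bessel}. By the lower bound just proved, $\Var Y\ge cL$ and $\E(\widehat Z-\widehat Y)^2\le C\epsilon$.

Direct differentiation gives $|\nabla^nf_\epsilon|\le C\epsilon^{-1-2n}\log L$ for $n=1,2$. By (G1) and Cauchy--Schwarz,
\[
|\nabla Y|\le C\epsilon^{-3}\sqrt L\log L,\qquad\|\nabla^2Y\|_{\rm op}\le C\epsilon^{-5}\log L .
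\]
Therefore
\[
d_W(\widehat Z,\mathcal N)\le C\big(\epsilon^{1/2}+\epsilon^{-8}L^{-1/2}\log^2L\big)\le CL^{-1/35}.
\]
This completes the proof of Proposition \ref{gauss1}.

\subsection{Proof of Proposition \ref{gauss2}}
Part (i) follows from \eqref{KR} by bounded convergence.

For (ii) we use the chaos expansion, as in \cite{KL}. Let $\Sigma_p$ be the analogue of $\Sigma(s)$ for the stationary process. Then $\Sigma(s)\to\Sigma_p$ in measure. Put $G_s=f\circ\Sigma(s)^{1/2}$ and $G=f\circ\Sigma_p^{1/2}$. Approximating $f$ by bounded continuous functions as above shows that $G_s\to G$ in the Gaussian $L^2$ norm, in measure and boundedly. By Lemmas \ref{bessel} and \ref{kac},
\[
\Var\Big(Z-\int G(\xi(s))\,ds\Big)=o(L).
\]
Expand $G=\sum G^{(n)}$ in Hermite polynomials. Since $G$ is even, only even $n$ occur. By Lemma \ref{bessel}, the terms with $n>n_0$ contribute at most $CL\sum_{n>n_0}\|G^{(n)}\|^2$ to the variance. We may therefore treat each chaos separately.

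\emph{Orders $n\ge4$.} The variance of $\int G^{(n)}(\xi(s))ds$ is $\iint\mathcal P_n(\mathsf M(s,t))\,ds\,dt$. Here $\mathcal P_n$ is a homogeneous polynomial of degree $n$, and
\[
\mathsf M(s,t)=\Sigma(s)^{-1/2}\big(r_{jk}(s,t)\big)_{j,k\le2}\Sigma(t)^{-1/2}.
\]
Let $\mathsf M_p(t-s)$ be the stationary analogue. By \eqref{rbound}, replacing $\Sigma(s)$ and $\Sigma(t)$ by $\Sigma_p$ changes $\mathsf M$ by a bounded function whose squared $L^2$ norm is $o(L)$. By \eqref{rbound} and the hypothesis,
\[
\iint|\cR_{jk}|^n\,ds\,dt\le C\int\sup_t|\cR_{jk}(s,t)|^{n-2}ds=o(L).
\]
H\"older's inequality now shows that the variance is $L\int_\R\mathcal P_n(\mathsf M_p(t))dt+o(L)$.

\emph{Order $2$.} For a symmetric matrix $A$, differentiate \eqref{KR} at $\tau=0$ along the covariances $\mathrm{Id}+\tau A$ of $a$. With $e$ and $u$ as above, this gives
\[
\tfrac12\Cov(Z,\langle Aa,a\rangle)=\frac1{2\pi}\int\big(\langle A\dot e,\dot e\rangle-\langle Ae,e\rangle\big)du .
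\]
So the second chaos of $Z$ is $\frac1{2\pi}\int(\langle a,\dot e\rangle^2-\langle a,e\rangle^2)du$. Written against $ds$, the integrand is a quadratic form in $(X,X')$ whose coefficients depend continuously on $\Sigma(s)$. By Lemma \ref{bessel}, we may replace it by its value at $\Sigma_p$, at a cost $o(L)$ in the variance. We obtain $\frac\sigma{2\pi}\int(\sigma^{-2}X'^2-X^2)ds$, whose variance is
\[
\frac{\sigma^2}{2\pi^2}\sum_{m,n=0}^1(-\sigma^{-2})^{m+n}\iint r_{mn}^2\,ds\,dt .
\]
Substitute $r=\chi r_p+\cR$. The cross terms are $o(L)$. Indeed, on $|t-s|\le R$ we use the hypothesis, and on $|t-s|>R$ we use \eqref{rbound} and the fact that the derivatives of $r_p$ belong to $L^2(\R)$; then we let $R\to\infty$. What remains is the term in the proposition, together with $L$ times a constant depending only on $p$.

We have proved (ii) with some constant depending only on $p$ in place of $\kappa(p)$. The same computation applies to the stationary process on $[0,L]$, with no term $\cR$. There Lemma \ref{bessel} holds because $p$ is bounded and compactly supported, and Lemma \ref{kac} holds up to an error of at most $2$. Hence the constant is $\kappa(p)$. \qed

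\end{document}
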